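# Jones Pairs and Schur Multipliers

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We give a short, self-contained proof of the theorem of Chan, Godsil and Munemasa that a four-weight spin model determines a dual pair of association schemes. The Nomura algebra of a type II matrix of order $n$ consists of the Schur multipliers of an $n$-dimensional space of matrices. The braid relation says that one Schur multiplication carries one such space onto another, and the theorem follows because Schur multiplications commute.

## 1. Pairs and Schemes

We work over a field $\mathbb F$ of characteristic different from two. The entrywise, or Schur, product of two matrices is written $M\circ N$, and $J$ is the all-ones matrix. If $M$ has no zero entry, then $M^{(-)}$ is its entrywise inverse. For vectors, $u/v$ is the entrywise quotient and $D(u)$ is the diagonal matrix with diagonal $u$.

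Let $A$ and $B$ be invertible $n\times n$ matrices with no zero entry. Following [6], we call $(A,B)$ an *invertible one-sided Jones pair* if
$$A(B\circ(AM))=B\circ(A(B\circ M))$$
for every $n\times n$ matrix $M$. It is an *invertible Jones pair* if this also holds with $B^T$ in place of $B$. Schur multiplication by $B$ acts on the $j$-th column of a matrix as $D_j:=D(Be_j)$, so the displayed *braid relation* means that
$$AD_jA=D_jAD_j\qquad(j=1,\ldots,n).\tag{1.1}$$

An $n\times n$ matrix $U$ with no zero entry is *type II* if $n\neq0$ in $\mathbb F$ and $UU^{(-)T}=nI$. In that case $U^{(-)T}U=nI$, and $U^T$ and $U^{(-)}$ are type II as well. Let $u_1,\ldots,u_n$ be the columns of $U$. The *Nomura algebra* $\mathcal N_U$ consists of the matrices $M$ that have every $u_i/u_j$ as an eigenvector. The eigenvalues form a matrix $\Theta_U(M)$:
$$M(u_i/u_j)=\Theta_U(M)_{i,j}\,(u_i/u_j).$$

A *Bose-Mesner algebra* is a commutative matrix algebra that contains $I$ and $J$ and is closed under transposition and the Schur product. If its dimension is $d+1$, it has a basis of $01$-matrices $I=A_0,\ldots,A_d$ with sum $J$, and this basis is an *association scheme* with $d$ classes. (See [5, Section 4]. In positive characteristic we take these closure properties as the definition, since they are the criterion used in [6].) The scheme is *imprimitive* if the algebra contains the matrix of an equivalence relation other than $I$ and $J$.

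Chan, Godsil and Munemasa [6, Corollary 11.3] construct a dual pair of schemes on $2n$ points from an invertible Jones pair. Their proof rests on an exchange lemma for operators on matrices. From it they derive a product formula for the Nomura algebras of pairs of matrices, and then a series of inclusions between these algebras. The later accounts [3, 4] use the same tools. Here one three-way equivalence, Lemma 2.1, takes the place of all of this. Their result is Theorem 4.1 below, and we prove everything it needs about type II matrices and Jones pairs. Results in [5] and [6] are cited by their numbers in the arXiv versions.

## 2. Schur Multipliers

If the vector $v$ has no zero entry, let $P(v)$ be the rank-one matrix with entries
$$P(v)_{x,y}=v_x/v_y.$$
Then $P(v)^T=P(\mathbf 1/v)$. For any square matrix $M$, and any square matrix $U$ with no zero entry,
$$M\circ P(v)=D(v)MD(v)^{-1},\qquad \sum_i t_iP(u_i)=UD(t)U^{(-)T}.\tag{2.1}$$

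**2.1 Lemma.** *Let $U$ be an $n\times n$ type II matrix and let $v$ be a vector with no zero entry. For a matrix $M$ and scalars $\theta_1,\ldots,\theta_n$, these statements are equivalent:*

(a) *$M(u_i/v)=\theta_i\,(u_i/v)$ for all $i$.*

(b) *$n\,M\circ P(v)=\sum_i\theta_iP(u_i)$.*

(c) *$M^T(v/u_i)=\theta_i\,(v/u_i)$ for all $i$.*

*Proof.* Since $U^{(-)T}U=nI$, we have $P(u_i)u_k=n\delta_{i,k}u_k$. So the right side of (b) sends $u_k$ to $n\theta_ku_k$, while by (2.1) the left side sends it to $nD(v)M(u_k/v)$. The vectors $u_k$ form a basis, and hence (a) and (b) are equivalent.

The transpose of (b) is statement (b) for $M^T$, $U^{(-)}$ and $\mathbf 1/v$. Statement (a) for these data is (c). ∎

Let $\mathcal P_U$ be the span of $P(u_1),\ldots,P(u_n)$. By (2.1) these matrices are linearly independent. Letting $v$ run over the columns of $U$ in (a) and (b), we obtain the description of $\mathcal N_U$ on which the rest of the paper depends.

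**2.2 Corollary.** *If $U$ is an $n\times n$ type II matrix, then*
$$\mathcal N_U=\{M: M\circ\mathcal P_U\subseteq\mathcal P_U\}.$$
*For $M$ in $\mathcal N_U$, the map $X\mapsto M\circ X$ on $\mathcal P_U$ has matrix $n^{-1}\Theta_U(M)$ in the basis $P(u_1),\ldots,P(u_n)$.* ∎

The next theorem is due to Nomura [9] and to Jaeger, Matsumoto and Nomura [8]. Its second sentence is what is meant by calling $\mathcal N_U$ and $\mathcal N_{U^T}$ a *dual pair*.

**2.3 Theorem.** *If $U$ is an $n\times n$ type II matrix, then $\mathcal N_U$ is a Bose-Mesner algebra. The map $\Theta=\Theta_U$ is a linear bijection from $\mathcal N_U$ to $\mathcal N_{U^T}$, and*
$$\Theta(MN)=\Theta(M)\circ\Theta(N),\qquad \Theta(M\circ N)=n^{-1}\Theta(M)\Theta(N),\qquad \Theta_{U^T}(\Theta(M))=nM^T.$$

*Proof.* By its definition, $\mathcal N_U$ is an algebra containing $I$ and the first identity holds. It is commutative because the vectors $u_i/u_1$ form a common basis of eigenvectors. By Corollary 2.2, it contains $J$, it is closed under the Schur product, and the second identity holds. By Lemma 2.1(c), it is closed under transposition and $\Theta(M^T)=\Theta(M)^T$.

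Now apply Lemma 2.1(b) to $M^T$ with $v=u_j$. The $(x,y)$-entry reads
$$nM_{y,x}\,\frac{U_{x,j}}{U_{y,j}}=\sum_i\Theta(M)_{j,i}\,\frac{U_{x,i}}{U_{y,i}}.$$
Thus the quotient of columns $x$ and $y$ of $U^T$ is an eigenvector of $\Theta(M)$ with eigenvalue $nM_{y,x}$. So $\Theta(M)\in\mathcal N_{U^T}$ and the third identity holds. This identity, for $U$ and for $U^T$, shows that $\Theta$ is bijective. ∎

The formulas in Lemma 2.1 are known. Part (b) occurs in operator notation as [6, Corollary 6.3(b)], and part (c) corresponds to [6, Lemma 10.2]. Chan and Godsil [5, Theorem 3.1] prove Nomura's theorem by an equivalent expansion in rank-one idempotents, and the entry calculation above is theirs. What we add is the reading of (b) as the invariance of a subspace, which we have not found in the literature.

## 3. The Braid Relation

In this section $(A,B)$ is an invertible one-sided Jones pair. We put $C=B^{(-)}$, and write $a_i$ and $c_j$ for the columns of $A$ and $C$. By (2.1) we have $A\circ P(c_j)=D_j^{-1}AD_j$, so (1.1) becomes
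$$A\circ P(c_j)=AD_jA^{-1}.\tag{3.1}$$

**3.1 Lemma.** *The matrices $A$, $B$ and $C$ are type II.*

*Proof.* Let $H=A\circ(A^{-1})^T$. Its row and column sums are the diagonal entries of $AA^{-1}$ and $A^{-1}A$, so they all equal 1. The diagonal of (3.1) gives
$$A_{x,x}=(HB)_{x,j}$$
for all $x$ and $j$. Hence $HB$ has rank one, and so has $H$. The rows of $H$ are therefore proportional, and since each sums to 1 they are equal. The column sums now give $nH=J$. Thus $n\ne0$ and $A$ is type II. As the rows of $H$ are equal, the diagonal entries of $A$ have a common value $\alpha$.

Choose $t$ with $Bt=\mathbf 1$, so that $\sum_jt_jD_j=I$. Multiplying (3.1) by $t_j$ and summing, we get $A\circ(CD(t)B^T)=I$. Hence $CD(t)B^T=\alpha^{-1}I$, and so also $D(t)B^TC=\alpha^{-1}I$. Every diagonal entry of $B^TC$ is $n$, whence $D(t)=(n\alpha)^{-1}I$ and $CB^T=nI$. ∎

**3.2 Lemma.** *For all $i$ and $j$,*
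$$n\,A\circ P(c_j)=\sum_kB_{k,j}P(a_k),\qquad n\,A^T\circ P(a_i)=\sum_kB_{i,k}P(c_k).\tag{3.2}$$
*Consequently*
$$A\circ\mathcal P_C=\mathcal P_A,\qquad A^T\circ\mathcal P_A=\mathcal P_C,\qquad \mathcal N_A=\mathcal N_C.$$

*Proof.* Since $nA^{-1}=A^{(-)T}$, the first formula is (3.1), rewritten by means of (2.1). Lemma 2.1 with $U=A$ and $v=c_j$ turns it into
$$A^T(c_j/a_i)=B_{i,j}\,(c_j/a_i).$$
Lemma 2.1 with $U=C$ and $v=a_i$ turns this into the second formula.

As $B$ is invertible, the right sides in (3.2) span $\mathcal P_A$ and $\mathcal P_C$ respectively, which gives the first two equalities. Schur multiplication by $A$ is invertible and commutes with Schur multiplication by any matrix $F$. Hence $F\circ\mathcal P_C\subseteq\mathcal P_C$ if and only if $F\circ\mathcal P_A\subseteq\mathcal P_A$. By Corollary 2.2, this says that $\mathcal N_C=\mathcal N_A$. ∎

Lemma 3.1 is contained in [6, Theorem 7.1], whose proof also uses the line sums of $H$ but reaches the formula for $HB$ through the exchange lemma. Since $\mathcal N_C=\mathcal N_B$ by definition, the last equality in Lemma 3.2 says that $\mathcal N_A=\mathcal N_B$. For four-weight spin models this is a theorem of Etsuko Bannai [2].

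## 4. The Two Schemes

For an $n\times n$ matrix $X$, put
$$X_+=\begin{pmatrix}X&X\\X&X\end{pmatrix},\qquad X_-=\begin{pmatrix}X&-X\\-X&X\end{pmatrix}.$$
In a Schur product of such matrices, the signs multiply. Call a matrix *balanced* if it has the block form $\begin{pmatrix}X&Y\\Y&X\end{pmatrix}$. A balanced matrix can be written in exactly one way as $F_++R_-$.

**4.1 Theorem.** *Suppose $(A,B)$ is an invertible one-sided Jones pair of order $n$ with $A=A^T$. Put $m=\dim\mathcal N_A$ and*
$$W=\begin{pmatrix}A&B^{(-)}\\-A&B^{(-)}\end{pmatrix}.$$
*Then $W$ is type II and*
$$\mathcal N_W=\{F_++(A\circ G)_-:\ F,G\in\mathcal N_A\}.\tag{4.1}$$
*The algebras $\mathcal N_W$ and $\mathcal N_{W^T}$ are the Bose-Mesner algebras of a dual pair of association schemes with $2m-1$ classes, and the first scheme is imprimitive when $n\geq2$. Moreover*
$$\begin{pmatrix}A&-A\\-A&A\end{pmatrix}\in\mathcal N_W,\qquad \Theta_W\begin{pmatrix}A&-A\\-A&A\end{pmatrix}=2\begin{pmatrix}0&B\\B^T&0\end{pmatrix}\in\mathcal N_{W^T}.$$

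*Proof.* The columns $w_1,\ldots,w_{2n}$ of $W$ satisfy
$$P(w_i)=P(a_i)_-,\qquad P(w_{n+j})=P(c_j)_+\qquad(1\le i,j\le n).$$
By (2.1) and Lemma 3.1, the sum of these matrices is $WW^{(-)T}=(nI)_-+(nI)_+=2nI$. So $W$ is type II, Theorem 2.3 supplies the dual pair, and
$$\mathcal P_W=\{X_-+Y_+:\ X\in\mathcal P_A,\ Y\in\mathcal P_C\}.$$

We find the Schur multipliers of this space. If $Z\in\mathcal N_W$, then $Z\circ P(w_1)$ lies in $\mathcal P_W$ and so is balanced. Since $P(w_1)$ is balanced and has no zero entry, $Z$ is balanced too. For any balanced matrix $Z=F_++R_-$ we have
$$Z\circ X_-=(F\circ X)_-+(R\circ X)_+,\qquad Z\circ Y_+=(R\circ Y)_-+(F\circ Y)_+.$$
Hence $Z\in\mathcal N_W$ if and only if
$$F\circ\mathcal P_A\subseteq\mathcal P_A,\quad F\circ\mathcal P_C\subseteq\mathcal P_C,\quad R\circ\mathcal P_C\subseteq\mathcal P_A,\quad R\circ\mathcal P_A\subseteq\mathcal P_C.$$
Since $\mathcal N_A=\mathcal N_C$, the first two conditions say that $F\in\mathcal N_A$. Write $R=A\circ G$. As $A$ is symmetric, Lemma 3.2 shows that Schur multiplication by $A$ interchanges $\mathcal P_A$ and $\mathcal P_C$. So the last two conditions are the first two with $G$ in place of $F$. This proves (4.1).

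It follows that $\dim\mathcal N_W=2m$, so both schemes have $2m-1$ classes. Taking $F=I$ and $G=0$ gives $I_+\in\mathcal N_W$. This is the matrix of an equivalence relation with $n$ cells of size two, which proves imprimitivity.

Taking $F=0$ and $G=J$ gives $A_-\in\mathcal N_W$. By (3.2),
$$2n\,A_-\circ P(w_{n+j})=\sum_k2B_{k,j}P(w_k),\qquad 2n\,A_-\circ P(w_i)=\sum_k2B_{i,k}P(w_{n+k}).$$
By Corollary 2.2, the coefficients here are the entries of $\Theta_W(A_-)$. ∎

This is [6, Corollary 11.3], together with the description of $\mathcal N_W$ that follows from Theorems 10.6 and 11.1 of that paper. The matrix $W$, the splitting into two signs, and the use of Schur multiplication by $A$ to compare dimensions all come from [6]. The corollary is stated there for two-sided pairs, but the braid relation for $B^T$ is not needed.

The factor 2 is missing from the statement of [6, Corollary 11.3], although it agrees with [6, Corollary 11.2]. It must be present, because $A_-$ acts as $2A$ on vectors of the form $\binom{v}{-v}$.

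## 5. Spin Models

Now let $\mathbb F=\mathbb C$. To reach every four-weight spin model we must remove the hypothesis that $A$ is symmetric. Jaeger [7] showed that a diagonal conjugation does this (see also [6, Section 8]). We give a direct proof.

**5.1 Lemma.** *If $(A,B)$ is an invertible one-sided Jones pair, there is an invertible diagonal matrix $S$ such that $A'=S^{-1}AS$ is symmetric. The pair $(A',B)$ is an invertible one-sided Jones pair, and $\mathcal N_{A'}=\mathcal N_A$.*

*Proof.* The $(x,y)$-entry of (1.1), divided by $A_{x,y}$, is
$$\sum_h\frac{A_{x,h}A_{h,y}}{A_{x,y}}\,B_{h,j}=B_{x,j}B_{y,j}.$$
The right side is symmetric in $x$ and $y$. Since $B$ is invertible, each coefficient on the left is symmetric too. Choose $s_x$ with $s_x^2=A_{x,1}/A_{1,x}$. The symmetry of the coefficient with $h=1$ says that $A_{x,y}s_y^2=A_{y,x}s_x^2$, so we may take $S=D(s)$.

Conjugation by $S$ fixes each $D_j$ and therefore preserves (1.1). It changes the quotient of two columns of $A$ only by a non-zero scalar, so it preserves the Nomura algebra. ∎

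In a four-weight spin model $(W_1,W_2,W_3,W_4;d)$, as defined by Bannai and Bannai [1], we have $d^2=n$ and the matrices $W_1$ and $W_4$ are type II. One of the defining relations, in the form given in [6, Section 9], is
$$\sum_h(W_1)_{x,h}(W_1)_{h,y}(W_4)_{h,j}=d\,(W_4)_{x,j}(W_1)_{x,y}(W_4)_{y,j}.$$
This is (1.1) for $A=d^{-1}W_1$ and $B=W_4$.

**5.2 Corollary.** *A four-weight spin model of order $n$ determines, up to isomorphism, a dual pair of association schemes on $2n$ points, each with $2\dim\mathcal N_{W_1}-1$ classes.*

*Proof.* Apply Lemma 5.1 to $(d^{-1}W_1,W_4)$, and then Theorem 4.1 to $(A',W_4)$.

It remains to see that the choice of $S$ does not matter. The symmetry of $A'$ forces $s_x^2/s_y^2=A_{x,y}/A_{y,x}$, so $A'$ is unique up to conjugation by a diagonal matrix with entries $\pm1$. Such a conjugation permutes the rows of $W$ and negates some of its columns. This relabels the points of the first scheme and leaves the second unchanged. ∎

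## References

[1] Ei. Bannai and Et. Bannai. Generalized generalized spin models (four-weight spin models). *Pacific J. Math.* 170 (1995), 1–16.

[2] Et. Bannai. Bose-Mesner algebras associated with four-weight spin models. *Graphs Combin.* 17 (2001), 589–598.

[3] A. Chan. *Jones Pairs.* Ph.D. thesis, University of Waterloo. arXiv:0707.1848.

[4] A. Chan and C. Godsil. Bose-Mesner algebras attached to invertible Jones pairs. arXiv:math/0303370.

[5] A. Chan and C. Godsil. Type-II matrices and combinatorial structures. arXiv:0707.1836.

[6] A. Chan, C. Godsil and A. Munemasa. Four-weight spin models and Jones pairs. *Trans. Amer. Math. Soc.* 355 (2003), 2305–2325. arXiv:math/0111035.

[7] F. Jaeger. On four-weight spin models and their gauge transformations. *J. Algebraic Combin.* 11 (2000), 241–268.

[8] F. Jaeger, M. Matsumoto and K. Nomura. Bose-Mesner algebras related to type II matrices and spin models. *J. Algebraic Combin.* 8 (1998), 39–72.

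[9] K. Nomura. An algebra associated with a spin model. *J. Algebraic Combin.* 6 (1997), 53–58.
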